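\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{open}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Failure of the Minkowski inequality for mean convex hypersurfaces
in Schwarzschild manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that star-shapedness cannot be dropped from the Minkowski inequality of
Brendle, Hung, and Wang in the Schwarzschild and anti-de Sitter--Schwarzschild
manifolds, for any positive mass and in any dimension $n+1\geq3$. We compute
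exactly the least limiting deficit of hypersurfaces that concentrate on a
coordinate sphere, and we approach it with connected embedded hypersurfaces of
positive mean curvature. This deficit is negative if and only if the static
potential $f$ satisfies $2f^2<3^{1-1/n}-1$ on the sphere. In the Schwarzschild
manifold the inequality therefore fails even outside the photon sphere.
\end{abstract}

\section{Introduction}

This paper concerns lower bounds for the total mean curvature in the manifolds
\begin{equation}\label{metric}
M=(r_0,\infty)\times\Sp^n,\qquad g=\frac{dr^2}{f^2}+r^2g_{\Sp^n},\qquad
f(r)^2=1-\frac{2m}{r^{n-1}}+\kappa r^2,
\end{equation}
where $n\geq2$, $m\geq0$, and $\kappa\in\{0,1\}$. If $m>0$, then $r_0$ is the
zero of $f$ and $M$ is the Schwarzschild manifold ($\kappa=0$) or the anti-de
Sitter--Schwarzschild manifold ($\kappa=1$). If $m=0$, then $r_0=0$ and $M$ is
Euclidean or hyperbolic space with the origin removed. The coordinate sphere
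$S_s:=\{r=s\}$ has mean curvature $nf(s)/s$. Throughout, $H$ is the sum of the
principal curvatures with respect to the outward normal $\nu$.

We call a smooth compact embedded hypersurface $\Sigma\subset M$
\textit{enclosing} if it is the boundary of an open set $\Omega$ with
$\{r<r_1\}\subset\Omega\subset\{r<r_2\}$ for some $r_0<r_1<r_2$. Its
\textit{deficit} is
\begin{equation}\label{deficit}
\D(\Sigma):=\int_\Sigma f|H|\,d\sigma-\kappa\,n(n+1)\int_\Omega f\,dv
-n|\Sp^n|\left[\Big(\frac{|\Sigma|}{|\Sp^n|}\Big)^{\frac{n-1}{n}}-r_0^{n-1}\right].
\end{equation}
The Minkowski inequality is the assertion $\D(\Sigma)\geq0$. Coordinate spheres
give equality. We prove that for $m>0$ the condition $H>0$ does not imply this
inequality, and we find the coordinate spheres near which it fails by a definite
amount.

\subsection{The Minkowski inequality and its critical radius}

In Euclidean space the inequality goes back to Minkowski for convex bodies. It
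was proved by Guan and Li \cite{GL} for star-shaped mean convex hypersurfaces,
and by Huisken for outward minimizing ones (see \cite{AFM}). For $m>0$, Brendle,
Hung, and Wang \cite{BHW} proved it for star-shaped mean convex hypersurfaces.
Wei \cite{Wei} obtained it for outward minimizing hypersurfaces when $\kappa=0$
and $n+1\leq7$.

Very recently both hypotheses were removed in $\R^3$. Li and Li \cite{LL},
Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW} showed that
$\int_\Sigma|H|\geq\sqrt{16\pi|\Sigma|}$ for every closed embedded surface.
Analogous results hold in hyperbolic three-space and in the hemisphere
\cite{H3}. This raises the question whether the theorems of \cite{BHW,Wei} also
extend to all mean convex hypersurfaces. Our first result gives a negative answer.

For $s>r_0$ define
\begin{equation}\label{delta}
\delta(s):=\lim_{\eps\downarrow0}\ \inf\big\{\D(\Sigma):\ \Sigma\text{ enclosing},\
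\Sigma\subset\{|r-s|<\eps\}\big\}.
\end{equation}
Let $\delta_+(s)$ be the same quantity with $\Sigma$ required to be connected and
to have $H>0$.

\begin{thm}\label{Thm:main}
Let $n\geq2$, $m\geq0$, $\kappa\in\{0,1\}$, and $s>r_0$. Then
\begin{equation}\label{formula}
\delta_+(s)=\delta(s)=n|\Sp^n|\,s^{n-1}\min_{j=1,3,5,\dots}
\Big\{(j-1)f(s)^2-j^{\frac{n-1}{n}}+1\Big\}.
\end{equation}
This number is negative if
\begin{equation}\label{threshold}
f(s)^2<\tfrac12\big(3^{\frac{n-1}{n}}-1\big),
\end{equation}
and it is zero otherwise.
\end{thm}

If $m=0$, then $f\geq1$ and \eqref{threshold} never holds. If $m>0$, then $f$
increases from $0$, and \eqref{threshold} holds exactly on an interval
$r_0<s<s_*$.

\begin{cor}\label{Cor:fail}
Let $n\geq2$, $m>0$, and $\kappa\in\{0,1\}$.
\begin{enumerate}
\item[$(a)$] If $r_0<s<s_*$, every neighborhood of $S_s$ contains a connected
enclosing hypersurface with $H>0$ and $\D<0$.
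\item[$(b)$] For all $A,\eps>0$ there is a connected enclosing hypersurface
$\Sigma\subset\{r<r_0+\eps\}$ with $H>0$, $|\Sigma|>A$, and
$\int_\Sigma H\,d\sigma<\eps$.
\item[$(c)$] If $\kappa=0$, then
$$
s_*^{\,n-1}=\frac{4m}{3-3^{(n-1)/n}}>(n+1)m .
$$
Hence there are counterexamples lying entirely outside the photon sphere
$\{r^{n-1}=(n+1)m\}$. For $n=2$ we have $s_*=(2+2/\sqrt3)\,m\approx3.155\,m$.
\end{enumerate}
\end{cor}

Part $(b)$ reflects the minimality of the horizon; compare White's
characterization of the domains that carry an isoperimetric inequality
\cite{White1}. Parts $(a)$ and $(c)$ show that the failure persists at a definite
distance from the horizon.

For $s\geq s_*$ the theorem only says that the deficit is bounded below by a
quantity tending to zero with the width of the shell. We do not prove that it is
nonnegative in a fixed shell.

\begin{open}
Let $m>0$. Is $\D(\Sigma)\geq0$ for every enclosing hypersurface contained in
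$\{r\geq s_*\}$?
\end{open}

The Euclidean problem for $n\geq3$ is also left open by our results.

\subsection{Odd multiples of a sphere}

The counterexamples come from the following approximation theorem.

\begin{thm}\label{Thm:odd}
Let $s>r_0$, let $j\geq1$ be odd, and let $\eps>0$. There is a connected
enclosing hypersurface $\Sigma\subset\{|r-s|<\eps\}$ with $H>0$ such that
$$
\big|\,|\Sigma|-j|S_s|\,\big|<\eps\qquad\text{and}\qquad
\Big|\int_\Sigma H\,d\sigma-j\int_{S_s}H\,d\sigma\Big|<\eps .
$$
\end{thm}

To prove it we surround $S_s$ with $(j-1)/2$ thin shells. The inner face of a
round shell has negative mean curvature. We correct the sign by piercing the
shell with many small holes of nearly catenoidal shape. If $h$ is the mean
curvature of $S_s$, the outer face then has mean curvature about $2h$, the inner
face has mean curvature about $0$, and the holes contribute almost nothing.

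Joining two sheets by catenoidal necks is the doubling idea of Kapouleas and Yang
\cite{KY}. The averaged effect of many small holes is familiar from Cioranescu
and Murat \cite{CM}. Since we only need the inequality $H>0$, the construction
can be made explicit. We connect the shells by a quantitative form of the handle
attachment of Lawson and Michelsohn \cite{LM}.

Theorem~\ref{Thm:odd} also applies in hyperbolic space ($m=0$, $\kappa=1$). There
de Lima and Gir\~ao \cite{dLG} proved, for star-shaped hypersurfaces with $H>0$,
that
\begin{equation}\label{dLG}
\int_\Sigma fH\,d\sigma\geq n|\Sp^n|\left[
\Big(\frac{|\Sigma|}{|\Sp^n|}\Big)^{\frac{n-1}{n}}
+\Big(\frac{|\Sigma|}{|\Sp^n|}\Big)^{\frac{n+1}{n}}\right].
\end{equation}

\begin{cor}\label{Cor:dLG}
For every $n\geq2$ and $s>0$, inequality \eqref{dLG} fails for some connected
enclosing hypersurfaces with $H>0$ lying arbitrarily close to $S_s$.
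\end{cor}

\subsection{Outline of the paper}
Section~\ref{sec2} contains two local operations that preserve mean convexity.
In Section~\ref{sec3} we build the perforated shells and prove
Theorem~\ref{Thm:odd}. In Section~\ref{sec4} we establish the matching lower
bound and deduce Theorem~\ref{Thm:main} and its corollaries.

\section{Smoothing and joining mean convex domains}\label{sec2}

Set $\varrho=\exp\int dr/(rf)$. Then
$g=(r/\varrho)^2(d\varrho^2+\varrho^2g_{\Sp^n})$. Thus $M$ is conformal to a
region of $\R^{n+1}$ in which the $S_s$ are concentric round spheres. Segments
are understood in this chart.

In any chart where $g=e^{2\omega}g_{\R^{n+1}}$ we have
\begin{equation}\label{conformal}
H=e^{-\omega}(H_0+n\,\partial_\nu\omega),\qquad d\sigma=e^{n\omega}d\sigma_0 .
\end{equation}
Here $H_0$ and $d\sigma_0$ are the Euclidean mean curvature and area element, and
$\partial_\nu$ is the derivative along the Euclidean unit normal.

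\begin{lem}\label{Lem:smooth}
Let $\Omega\subset M$ have a compact $C^{1,1}$ boundary with $H\geq c>0$ almost
everywhere. Then $\partial\Omega$ is a $C^1$ limit of smooth boundaries with
$H>0$ whose total mean curvatures converge to that of $\partial\Omega$.
\end{lem}

\begin{proof}
The Euclidean signed distance $d$ to $\partial\Omega$, taken negative in
$\Omega$, is $C^{1,1}$ near $\partial\Omega$. The mean curvature in the metric $g$ of the level
sets of a function $v$ has the form
$$
\mathcal H[v]=a_{ik}(x,\nabla v)\,v_{ik}+b(x,\nabla v),
$$
with coefficients that are smooth where $\nabla v\neq0$. As $\partial\Omega$ has
bounded principal curvatures, $\mathcal H[d]\geq c/2$ almost everywhere in a
neighborhood of $\partial\Omega$.

Let the subscript $\tau$ denote mollification. Since $\nabla d$ is continuous and
$D^2d$ is bounded, $\mathcal H[d_\tau]-(\mathcal H[d])_\tau\to0$ uniformly near
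$\partial\Omega$. So $\{d_\tau=0\}$ has $H>0$ for small $\tau$. Written locally
as graphs, these hypersurfaces converge to $\partial\Omega$ in $C^1$ and
weakly$^*$ in $W^{2,\infty}$. The total mean curvatures therefore converge.
\end{proof}

\begin{lem}\label{Lem:join}
Let $\Omega\subset M$ have a smooth compact boundary with $H>0$. Let $I$ be a
segment of $g$-length $L$ that joins two components of $\partial\Omega$, meets
them orthogonally, and lies outside $\overline\Omega$ except for its endpoints.
Given $\eps>0$, the two components can be replaced by their connected sum along
$I$ so that:
\begin{enumerate}
\item[$(a)$] the new boundary is smooth, has $H>0$, and lies within distance
$\eps$ of $\partial\Omega\cup I$;
\item[$(b)$] the area changes by less than $\eps$, and the total mean curvature
by less than $2\pi L+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose Cartesian coordinates $(x,z)\in\R^n\times\R$ in which $I$ starts at the
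origin along the positive $z$-axis. Near the origin $\Omega=\{z<\varphi(x)\}$
with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. By \eqref{conformal},
$$
2c:=-\Delta\varphi(0)+n\,\omega_z(0)>0 .
$$
Let $K\geq1$ and $0<\rho_1\leq1/(2K)$. For $0<\rho\leq\rho_1$ put
$$
u(\rho):=c\,\rho^{1-n}\int_\rho^{\rho_1}e^{K(\rho-t)}t^{n-1}\,dt,
\qquad\text{so that}\qquad u'+\frac{n-1}{\rho}\,u=Ku-c .
$$
Then $u'<0$, and $u$ decreases from $+\infty$ to $0$. Let $\rho_0$ be the point
where $u=1$. It depends continuously on $\rho_1$ and tends to zero with it.

On $[\rho_0,\rho_1]$ write $u=\sin\alpha$ with $\alpha\in[0,\pi/2]$, and set
$W(\rho):=\int_\rho^{\rho_1}\tan\alpha$. The equation for $u$ shows that
$\rho^{1/2}u$ is decreasing, so $\sin\alpha\leq(\rho_0/\rho)^{1/2}$. Hence the
graph of $W$ has length at most
$\int_{\rho_0}^{\rho_1}(1-\rho_0/\rho)^{-1/2}d\rho\leq2\rho_1$.

The hypersurface $z=W(|x|)$, with its upward normal, has principal curvatures
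$u'$ and $u/\rho$. So its Euclidean mean curvature is $K\sin\alpha-c$, and its
second fundamental form is $O(1+\sin\alpha/\rho)$. Apply to it the shear
$(x,z)\mapsto(x,z+\varphi(x))$, whose differential is ${\rm Id}+O(\rho)$. The
image $z=\varphi(x)+W(|x|)$ satisfies
$$
H_0+n\,\partial_\nu\omega=K\sin\alpha-c+2c\cos\alpha+O(\sin\alpha+\rho_1),
$$
where the implicit constant does not depend on $K$ or $\rho_1$. Since
$\cos\alpha\geq1-\sin\alpha$, we can fix $K$ so that the right-hand side lies
between two positive constants for all small $\rho_1$.

This piece has area $O(\rho_1^n)$. It is tangent to $\partial\Omega$ along
$|x|=\rho_1$ and to the cylinder $|x|=\rho_0$ along its other edge. Construct
such a piece at both ends of $I$, choosing the two values of $\rho_1$ so that the
radii $\rho_0$ agree. Join the pieces by the cylinder, and delete the two discs
$\{|x|<\rho_1\}$ from $\partial\Omega$.

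The cylinder has $H_0=(n-1)/\rho_0$, so $H>0$ there when $\rho_0$ is small. As
$\rho_0\to0$ its area tends to zero. Its total mean curvature tends to $2\pi L$
if $n=2$ and to $0$ if $n\geq3$. The resulting boundary is $C^{1,1}$, and
Lemma~\ref{Lem:smooth} finishes the proof.
\end{proof}

\section{Perforated shells. Proof of Theorem \ref{Thm:odd}}\label{sec3}

\subsection{A periodic cell function}

The thickness of the shell will be modeled on the following modification of the
periodic Green function.

\begin{lem}\label{Lem:cell}
There is $\Lambda_n$ with the following property. Let $\Lambda\geq\Lambda_n$, and
let $\eta\in(0,1/10)$ be small in terms of $n$ and $\Lambda$. Then there is a
$\Z^n$-periodic function $\Phi\in C^\infty(\R^n\setminus\Z^n)$ such that
$\gamma:=-\Delta\Phi$ satisfies:
\begin{enumerate}
\item[$(a)$] $\gamma\geq1+\eta$, and its mean value is at most
$1+\eta+C(n)\Lambda\eta^n$;
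\item[$(b)$] for $0<|y|\leq\eta$ we have $\gamma=\Lambda$, and $\Phi=\Phi(|y|)$
is radial with $\Phi'(t)=b\,t^{1-n}-\Lambda t/n>0$ for some constant $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the even periodic solution of
$\Delta G=\sum_{k\in\Z^n}\delta_k-1$. Near the origin $G=E+v$, where $E$ is the
radial fundamental solution of $\Delta$ and $v$ is smooth and even. Let
$0\leq\zeta\leq1$ be a smooth radial function equal to $1$ on $B_1$ and to $0$
outside $B_2$. In the unit cell centered at the origin set
$$
G_\eta(y):=G(y)-\zeta(y/\eta)\big(v(y)-v(0)\big).
$$
On $B_\eta\setminus\{0\}$ this function is radial and harmonic, and outside
$B_{2\eta}$ it equals $G$. Since $v-v(0)=O(|y|^2)$, we have
$|\Delta G_\eta|\leq C(n)$ away from the origin.

Let $\Psi$ be the radial function that vanishes for $|y|\geq4\eta$ and solves
$-\Delta\Psi=\Lambda\zeta(y/2\eta)$ for $y\neq0$. Let $\Phi$ be the periodic
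extension of $(1+\eta)G_\eta+\Psi$. Then $\gamma\geq\Lambda-2C(n)$ in
$B_{2\eta}$, and $\gamma\geq1+\eta$ in the rest of the cell. This gives $(a)$ for
large $\Lambda_n$.

On $B_\eta$ we have $\gamma=\Lambda$, which gives the formula for $\Phi'$. By the
divergence theorem, $b|\Sp^{n-1}|$ is the mean value of $\gamma$. So
$b\geq1/|\Sp^{n-1}|$, and $\Phi'>0$ on $(0,\eta]$ when $\Lambda\eta^n$ is small.
\end{proof}

\subsection{Construction of one shell}

\begin{proposition}\label{Prop:shell}
Let $s>r_0$, $h=nf(s)/s$, and $\eps>0$. There is a smooth bounded domain $D$ with
$\overline D\subset\{|r-s|<\eps\}$ whose boundary is connected, has $H>0$, and
satisfies
$$
\big|\,|\partial D|-2|S_s|\,\big|<\eps,\qquad
\Big|\int_{\partial D}H\,d\sigma-2h|S_s|\Big|<\eps .
$$
\end{proposition}

\begin{proof}
After a M\"obius transformation, $S_s$ minus a point is the hyperplane $\{z=0\}$
of $\R^n\times\R$, with outward normal $e_z$. Near this hyperplane
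$g=e^{2\omega}(dx^2+dz^2)$, where $e^{\omega(x,0)}=2s/(1+|x|^2)$. By
\eqref{conformal},
\begin{equation}\label{p}
p(x):=n\,\omega_z(x,0)=h\,e^{\omega(x,0)}>0 .
\end{equation}

We choose four parameters in order. First we take $R$ large. Next we take
$\Lambda\geq\Lambda_n$ with
\begin{equation}\label{Lambda}
\Lambda\min p\geq n\max|\nabla\omega|+1,
\end{equation}
the extrema being taken over a fixed compact neighborhood of
$[-R-1,R+1]^n\times\{0\}$. Then we take $\eta$ small and let $\Phi$ be given by
Lemma~\ref{Lem:cell}. Finally we let the lattice spacing $\ell$ tend to zero. In
Steps 1--3 the symbols $O$ and $o$ refer to $\ell\to0$ with the other parameters
fixed. They are uniform in $x$ and in the values $q$ taken by $p$ on the above
neighborhood.

\medskip
\textit{Step 1. The necks.} For $0<\rho\leq\eta\ell$ let
$$
u(\rho):=\ell\,\Phi'(\rho/\ell)=b\,\ell^n\rho^{1-n}-\frac{\Lambda}{n}\rho .
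$$
This function decreases from $+\infty$ to $u_1:=u(\eta\ell)$, and $0<u_1=O(\ell)$.
Define $\rho_0=\rho_0(q)$ by $qu(\rho_0)=1$. Then
$\rho_0=O(\ell^{n/(n-1)})=o(\ell)$. On $[\rho_0,\eta\ell]$ put
$$
\sin\alpha:=q\,u(\rho),\qquad W_q(\rho):=\int_{\rho_0}^\rho\tan\alpha .
$$
The two graphs $z=\pm W_q(|x|)$ meet with vertical tangent planes along
$|x|=\rho_0$. They form a $C^{1,1}$ neck. As the boundary of $\{|z|<W_q\}$, it has
\begin{equation}\label{neckH}
H_0=-\rho^{1-n}(\rho^{n-1}\sin\alpha)'=\Lambda q .
\end{equation}
Since $\rho^{n-1}u$ is decreasing, $\sin\alpha\leq\rho_0/\rho$. It follows that
\begin{equation}\label{necksize}
W_q\leq\rho_0\,{\rm arcosh}(\ell/\rho_0)=o(\ell),\qquad
\text{Euclidean area of the neck}\leq2|\Sp^{n-1}|(\eta\ell)^n .
\end{equation}

Set $a(q):=W_q(\eta\ell)-q\ell^2\Phi(\eta)$. On $[\eta\ell/2,\eta\ell]$ we have
$\sin\alpha=O(\ell)$, so $\tan\alpha-\sin\alpha=O(\ell^3)$. Therefore, on this
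interval,
\begin{equation}\label{match}
\frac{d^i}{d\rho^i}\Big[W_q(\rho)-a(q)-q\ell^2\Phi(\rho/\ell)\Big]=O(\ell^{4-i}),
\qquad i=0,1,2 .
\end{equation}
We claim that
\begin{equation}\label{a}
a(q)/\ell^2\to+\infty,\qquad a(q)=o(\ell),\qquad a'(q)=o(\ell).
\end{equation}
From $\tan\alpha\geq\sin\alpha$ we get $a(q)\geq-q\ell^2\Phi(\rho_0/\ell)$. This
proves the first assertion, because $\Phi(t)\to-\infty$ as $t\to0$. The second
follows from \eqref{necksize}. For the third, let $T$ be the inverse function of
$u$. Then
$$
W_q(\eta\ell)=\int_{qu_1}^1\frac{\tau}{\sqrt{1-\tau^2}}\,
\frac{|T'(\tau/q)|}{q}\,d\tau .
$$
The formula for $u$ gives $|T'|\leq n/\Lambda$ and
$$
\frac{|tT''(t)|}{|T'(t)|}=\frac{u\,u''}{(u')^2}\leq\frac{n}{n-1}\leq2 .
$$
Differentiating in $q$ we obtain
$|\partial_qW_q(\eta\ell)|\leq3W_q(\eta\ell)/q+O(u_1^2)=o(\ell)$. The claim is
proved.

\medskip
\textit{Step 2. The two faces.} For $k\in\Z^n$ put $p_k=p(\ell k)$. Take
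$0\leq\chi\in C_c^\infty((-1,1)^n)$ with $\chi=1$ on $B_{1/4}$ and
$\sum_k\chi(\cdot-k)=1$. Define
$$
\tilde w(x):=\sum_k\chi(x/\ell-k)\Big[a(p_k)+p_k\,\ell^2\Phi(x/\ell)\Big].
$$
Let $w=\tilde w$ outside the balls $B_{\eta\ell}(\ell k)$, and let
$w=W_{p_k}(|x-\ell k|)$ for $\rho_0(p_k)\leq|x-\ell k|\leq\eta\ell/2$. On the
remaining annuli, interpolate between these two functions by a cut-off at scale
$\ell$.

For neighboring indices, $p_k-p_{k'}=O(\ell)$. By \eqref{a} we then have
$a(p_k)-a(p_{k'})=o(\ell^2)$. Together with \eqref{match} and \eqref{a}, this
shows that on the set $P:=\{{\rm dist}(x,\ell\Z^n)\geq\eta\ell/2\}$
\begin{equation}\label{w}
0<w=o(\ell),\qquad\nabla w=O(\ell),\qquad
D^2w=p(x)\,(D^2\Phi)(x/\ell)+o(1).
\end{equation}
Consider the faces $z=\pm w$ of the set $\{|z|<w\}$. Over $P$, \eqref{p} and
\eqref{w} give
\begin{equation}\label{faces}
H_0+n\,\partial_\nu\omega=p(x)\big(\gamma(x/\ell)\pm1\big)+o(1)\geq\eta\,p(x)+o(1).
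\end{equation}
Outside $P$, \eqref{neckH} and \eqref{Lambda} give
\begin{equation}\label{necks}
1\leq H_0+n\,\partial_\nu\omega\leq2\Lambda\max p .
\end{equation}

\medskip
\textit{Step 3. The outer rim.} Choose $R'\in\ell(\Z+\frac14)$ with
$|R'-R|\leq\ell$. Let $Q\subset\R^n$ be the open $\ell/4$-neighborhood of the cube
$[-R',R']^n$. Its boundary stays at distance at least $\ell/4$ from $\ell\Z^n$.
The distance $d$ to $\partial Q$, positive in $Q$, is $C^{1,1}$ with
$D^2d=O(1/\ell)$ where $|d|<\ell/8$. Define
$$
D:=\Big\{(x,z):\ x\in Q,\quad|x-\ell k|>\rho_0(p_k)\text{ for all }k,\quad
z^2+(w-d)_+^2<w^2\Big\}.
$$
The boundary of $D$ is $C^{1,1}$ and connected. Where $d\geq w$ it consists of
the faces and necks of Step~2.

The rest of the boundary, which we call the rim, lies over $P$. It is the zero
set of $F:=z^2+d^2-2wd$ in $\{d<w\}$. Let
$\Pi:=e_z\otimes e_z+\nabla d\otimes\nabla d$, an orthogonal projection of rank
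two. By \eqref{w}, on the rim we have
$$
\tfrac12\nabla F=z\,e_z+(d-w)\nabla d+o(w),\qquad\tfrac12D^2F=\Pi+o(1).
$$
Since $z^2+(d-w)^2=w^2$ there, we conclude that $H_0=(1+o(1))/w$. In particular
$H>0$ on the rim.

Each plane normal to $\partial Q$ cuts the rim in an arc of length $(\pi+o(1))w$,
along which $w$ is constant up to a factor $1+o(1)$. Hence the area of the rim is
$o(1)$, and the integral of $H_0\,d\sigma_0$ over it is
$(\pi+o(1))|\partial Q|$. On $\partial Q$ we have $e^\omega\leq Cs/R^2$. So the
rim contributes at most $C(n)(s/R)^{n-1}$ to $\int H\,d\sigma$.

\medskip
\textit{Step 4. Conclusion.} By Steps 2 and 3, $H$ has a positive lower bound on
$\partial D$ when $\ell$ is small. Below, $C_R$ denotes constants that depend on
$R$ and $\Lambda$ but not on $\eta$ or $\ell$.

There are at most $C_R\ell^{-n}$ necks. By \eqref{necksize} and \eqref{necks},
they contribute at most $C_R\eta^n$ to the area and to the total mean curvature.
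Also $|Q\setminus P|\leq C_R\eta^n$. By \eqref{conformal}, \eqref{p}, and
\eqref{faces}, the two faces together have area and total mean curvature
$$
2\int_{Q\cap P}e^{n\omega}\,dx+o(1)\qquad\text{and}\qquad
2h\int_{Q\cap P}\gamma(x/\ell)\,e^{n\omega}\,dx+o(1),
$$
respectively. The function $\gamma(x/\ell)\geq1$ converges weakly to the mean
value of $\gamma$, which is at most $1+C_R\eta$. Moreover
$\int_{\R^n}e^{n\omega(x,0)}dx=|S_s|$. Therefore
$$
\big|\,|\partial D|-2|S_s|\,\big|+\Big|\int_{\partial D}H\,d\sigma-2h|S_s|\Big|
\leq\frac{C(n,s,h)}{R^{n-1}}+C_R\,\eta+o(1).
$$
The right-hand side is less than $\eps$ for a suitable choice of $R$, $\eta$, and
$\ell$. Since $w=o(\ell)$, the closure of $D$ lies in $\{|r-s|<\eps\}$ for small
$\ell$. We conclude by Lemma~\ref{Lem:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Thm:odd}}]
Write $j=2i+1$ and let $\tau>0$ be small. Choose radii
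$s<s_1<\dots<s_i<s+\tau$. By Proposition~\ref{Prop:shell} there are shells
$D_1,\dots,D_i$ around $S_{s_1},\dots,S_{s_i}$ whose closures are pairwise
disjoint and contained in $\{s<r<s+\tau\}$, with errors less than $\tau$. Put
$$
\Omega:=\{r<s\}\cup D_1\cup\dots\cup D_i .
$$
Its boundary has $H>0$. Its area and total mean curvature differ by $O(\tau)$
from $j$ times those of $S_s$. Each component of $\Omega$ has connected boundary.

If $\partial\Omega$ is disconnected, take a shortest segment joining two of its
components. This segment has length $O(\tau)$ and is orthogonal to
$\partial\Omega$ at its ends. Its interior does not meet $\partial\Omega$, by
minimality. It does not lie in $\Omega$, because the components of $\Omega$ have
connected boundaries. So Lemma~\ref{Lem:join} applies. It reduces the number of
components by one, keeps their boundaries connected, and adds errors $O(\tau)$.
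After $i$ such steps we obtain the required hypersurface, if $\tau$ is small.
\end{proof}

\section{The limiting deficit. Proof of Theorem \ref{Thm:main}}\label{sec4}

Fix $s>r_0$. In this section we write $f_s:=f(s)$ and
$$
\psi(t):=(t-1)f_s^2-t^{\frac{n-1}{n}}+1,\qquad t\geq1 .
$$
Consider enclosing hypersurfaces $\Sigma_i\subset\{|r-s|<\eps_i\}$ with
$\eps_i\to0$. The enclosed regions converge to $\{r<s\}$, so
$$
(n+1)\int_{\Omega_i}f\,dv\to|\Sp^n|\big(s^{n+1}-r_0^{n+1}\big).
$$
We also have $r_0^{n-1}+\kappa r_0^{n+1}=2m=s^{n-1}(1-f_s^2)+\kappa s^{n+1}$. Thus,
if $|\Sigma_i|\to t|S_s|$ and
$\int_{\Sigma_i}|H|\,d\sigma\to t\int_{S_s}H\,d\sigma+\beta$, then
\begin{equation}\label{limitD}
\D(\Sigma_i)\to n|\Sp^n|\,s^{n-1}\psi(t)+f_s\,\beta .
\end{equation}

\subsection{Limits of hypersurfaces in thin shells}

We use two compactness results. Let $V_i$ be integral varifolds with uniformly
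bounded masses and first variations, supported in a fixed compact set. By
Allard's theorem \cite{A}, a subsequence converges to an integral varifold $V$.
By White's theorem \cite{White2}, if the flat chains modulo $2$ associated with
the $V_i$ have no boundary, then along this subsequence they converge to the flat
chain modulo $2$ associated with $V$. By \eqref{conformal}, both results apply in
our conformal chart.

\begin{proposition}\label{Prop:lower}
Let $\Sigma_i\subset\{|r-s|<\eps_i\}$ be enclosing, with $\eps_i\to0$ and
$\sup_i\D(\Sigma_i)<\infty$. Then along a subsequence the limits $t$ and $\beta$
in \eqref{limitD} exist, $t\geq1$, and
\begin{equation}\label{beta}
\beta\geq2c_n|\Sp^n|\,s^{n-1}\,{\rm dist}\Big(\frac{t-1}{2},\Z\Big),\qquad
\text{where }c_n:=\frac{2|\Sp^{n-1}|}{|\Sp^n|}.
\end{equation}
\end{proposition}

\begin{proof}
The vector field $X=rf\partial_r$ satisfies $|X|=r$ and
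$\nabla X=f\,{\rm Id}$. The first variation formula gives
$$
n\int_{\Sigma_i}f\,d\sigma=\int_{\Sigma_i}H\langle X,\nu\rangle\,d\sigma
\leq\int_{\Sigma_i}r|H|\,d\sigma .
$$
So $|\Sigma_i|\leq C\int_{\Sigma_i}|H|$. The area enters \eqref{deficit} with a
power less than one. Hence the bound on $\D(\Sigma_i)$ implies that $|\Sigma_i|$
and $\int_{\Sigma_i}|H|$ are bounded, and we may assume that they converge.

By Allard's theorem we may also assume that $\Sigma_i$ converges to an integral
varifold $V$ supported in $S_s$. Thus $V$ is $S_s$ with an integer multiplicity
$\Theta$, whose mean value is $t$. Since $\Omega_i\to\{r<s\}$ in $L^1$, the flat
chains $\Sigma_i$ converge modulo $2$ to $S_s$. By White's theorem, $\Theta$ is
odd almost everywhere. In particular $t\geq1$.

For a vector field $Y$ with tangential part $Y^T$, the first variation of $V$ is
$$
\delta V(Y)=\int_{S_s}\Theta\,\big({\rm div}_{S_s}Y^T+H\langle Y,\nu\rangle\big)\,d\sigma .
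$$
Its total variation is at most $\lim\int_{\Sigma_i}|H|$, so $\Theta\in BV(S_s)$.
As $\Theta$ is integer valued, the measure $D\Theta$ is singular with respect to
$d\sigma$. The total variation of $\delta V$ therefore equals
$t\int_{S_s}H\,d\sigma+|D\Theta|(S_s)$. This shows that $\beta\geq|D\Theta|(S_s)$.

For $k\geq1$ let $E_k:=\{\Theta\geq2k+1\}$ and $x_k:=|E_k|/|S_s|$. Then
$\sum_kx_k=(t-1)/2$. By the isoperimetric inequality on the sphere, the perimeter
of $E_k$ is at least $c_n|\Sp^n|s^{n-1}\min\{x_k,1-x_k\}$. The coarea formula now
yields
$$
|D\Theta|(S_s)\geq2c_n|\Sp^n|\,s^{n-1}\sum_k{\rm dist}(x_k,\Z).
$$
Since the distance to $\Z$ is subadditive, \eqref{beta} follows.
\end{proof}

The next lemma says that a sheet covering only part of the sphere is never
advantageous.

\begin{lem}\label{Lem:interp}
Let $j\geq1$ be odd, $x\in[0,1]$, and $t=j+2x$. Then
$$
\psi(t)+\frac{2c_nf_s}{n}\min\{x,1-x\}\geq\min\{\psi(j),\psi(j+2)\}.
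$$
\end{lem}

\begin{proof}
On $[j,j+2]$ we have $0\leq\psi''\leq(n-1)/(n^2j)$. Hence
$$
\psi(t)\geq(1-x)\psi(j)+x\psi(j+2)-\frac{2(n-1)}{n^2j}\,x(1-x).
$$
This proves the lemma if $c_nf_s\geq(n-1)/(nj)$.

Assume now that $c_nf_s<(n-1)/(nj)$. The constants
$c_n=2/\int_0^\pi\sin^{n-1}\theta\,d\theta$ increase with $n$, and $c_2=1$,
$c_3=4/\pi$. Since $\sqrt3/2<1$ and $3^{1/3}<16/\pi^2$, we have
$\frac{n-1}{n}3^{1/n}\leq c_n^2$ for all $n\geq2$. Therefore
$$
f_s^2<\Big(\frac{n-1}{n}\Big)^2\frac{1}{c_n^2j^2}
\leq\frac{n-1}{n}\,\frac{1}{3^{1/n}j^2}\leq\frac{n-1}{n}\,(j+2)^{-1/n}.
$$
This means that $\psi'<0$ on $[j,j+2]$, and so $\psi(t)\geq\psi(j+2)$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem {\rm\ref{Thm:main}}]
The minimum in \eqref{formula} exists because $\psi(j)\to\infty$ as $j\to\infty$.
For odd $j$, Theorem~\ref{Thm:odd} provides connected hypersurfaces with $H>0$
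for which \eqref{limitD} holds with $t=j$ and $\beta=0$. Hence
$$
\delta(s)\leq\delta_+(s)\leq n|\Sp^n|\,s^{n-1}\min_{j\text{ odd}}\psi(j).
$$

Conversely, take enclosing hypersurfaces $\Sigma_i\subset\{|r-s|<\eps_i\}$ with
$\eps_i\to0$ and $\D(\Sigma_i)\to\delta(s)$. Their deficits are bounded above, so
Proposition~\ref{Prop:lower} applies. Write $t=j+2x$ with $j$ odd and
$x\in[0,1]$. By \eqref{limitD}, \eqref{beta}, and Lemma~\ref{Lem:interp},
$$
\frac{\delta(s)}{n|\Sp^n|s^{n-1}}\geq\psi(t)+\frac{2c_nf_s}{n}\min\{x,1-x\}
\geq\min\{\psi(j),\psi(j+2)\}.
$$
This proves \eqref{formula}.

Finally, $\psi$ is convex and $\psi(1)=0$. So $\psi(j)<0$ for some odd $j$ if and
only if $\psi(3)<0$, which is condition \eqref{threshold}.
\end{proof}

\begin{rem}
If $2f(s)^2>3^{(n-1)/n}-1$, then $\psi(j)>0$ for all odd $j\geq3$. The two cases
in the proof of Lemma~\ref{Lem:interp} then show that the limit in \eqref{limitD}
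is positive unless $t=1$. So, beyond the critical radius, any sequence of
counterexamples concentrating on $S_s$ would have to converge to it with
multiplicity one.
\end{rem}

\begin{proof}[Proof of Corollary {\rm\ref{Cor:fail}}]
Part $(a)$ is the inequality $\delta_+(s)<0$.

For $(b)$, fix an odd $j$ with $j|\Sp^n|r_0^n>2A$. The number
$j\int_{S_s}H\,d\sigma=jn|\Sp^n|s^{n-1}f(s)$ tends to zero as $s\downarrow r_0$.
It suffices to apply Theorem~\ref{Thm:odd} with $s$ close to $r_0$.

For $(c)$, equality in \eqref{threshold} gives the stated value of $s_*$. We apply
the inequality $1-e^{-y}\leq2y/(2+y)$ with $y=(\log3)/n$ and obtain
$$
3-3^{\frac{n-1}{n}}\leq\frac{6\log3}{2n+\log3}<\frac{4}{n+1}.
$$
The last inequality is equivalent to $2\log3<(8-6\log3)\,n$, which holds for
$n\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{Cor:dLG}}]
For the hypersurfaces of Theorem~\ref{Thm:odd}, the left-hand side of \eqref{dLG}
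tends to $jn|\Sp^n|s^{n-1}(1+s^2)$ as $\eps\to0$. The limit of the right-hand
side exceeds $j^{(n+1)/n}n|\Sp^n|s^{n+1}$. So \eqref{dLG} fails when
$j^{1/n}>1+s^{-2}$ and $\eps$ is small.
\end{proof}

\end{document}
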